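# A short proof of the stability of cnoidal waves under localized perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukieda and de Rijk recently proved that periodic traveling waves of the Korteweg–de Vries equation are nonlinearly stable under localized perturbations, up to a modulation of the phase. We give an elementary proof of their full theorem. Completing squares in the classical conservation laws and adding a closed one-form on the phase plane gives a conserved density that is *pointwise* coercive near the wave. The modulation is then read off from a polar angle. No spectral theory, Floquet–Bloch transform or Duhamel formula is used. We also treat nonlocalized initial phases and show that the linear growth bound on the phase is optimal.

## 1. Introduction

Consider the KdV equation
$$u_t+uu_x+u_{xxx}=0,\qquad x\in\mathbb R. \tag{1}$$
We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm and $H^\infty=\bigcap_sH^s(\mathbb R)$.

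**Theorem 1.** *Let $w(x-ct)$ be a nonconstant periodic traveling wave of (1), and let $k\in\mathbb N_0$. There are $M,\delta>0$ with the following property. If $v_0\in H^2(\mathbb R)$ and $E_0:=\|v_0\|_{H^2}\le\delta$, then (1) has a global solution $u=w(\cdot-ct)+v$ with $v\in C([0,\infty),H^2)$ and $v(0)=v_0$, and there is a smooth $\varphi:\mathbb R\times[0,\infty)\to\mathbb R$ such that*
$$\|u(t)-w(\cdot-ct+\varphi(\cdot,t))\|_{H^2}+\|(\varphi_x,\varphi_t)(t)\|_{H^k}+\frac{\|\varphi(t)\|}{1+t}\le ME_0, \tag{2}$$
$$\inf_{\phi\in\mathbb R}\|u(t)-w(\cdot+\phi)\|_{H^2(x_*-R,\,x_*+R)}\le MRE_0 \tag{3}$$
*for all $t\ge0$, $x_*\in\mathbb R$ and $R\ge1$. If $v_0\in H^3$, the solution is classical: $v\in C([0,\infty),H^3)\cap C^1([0,\infty),L^2)$.*

For $v_0\in H^3$ this is the main theorem of Bukieda and de Rijk [4, Theorem 1.4].

### Previous results

Orbital stability under co-periodic perturbations is due to McKean [9] and Angulo, Bona and Scialom [1]. For subharmonic perturbations it is due to Deconinck and Kapitula [5] and Nivala and Deconinck [11]. On the line, Bottman and Deconinck [3] proved spectral stability and Rodrigues [13] proved linear stability.

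The nonlinear problem on the line goes back to Benjamin [2] and was solved in [4]. To my knowledge, that is the only previous proof. It has four parts:

1. diffusive spectral stability of the Hessian of a conserved energy, deduced from the squared eigenfunctions of [3] and the Riesz basis estimates of [13];
2. a Floquet–Bloch coercivity estimate;
3. a quasilinear equation for a modulated perturbation, whose Duhamel formula defines the phase;
4. a nonlinear argument coupling these Duhamel estimates to a modulated energy.

### What is new

The proof below uses none of these four parts. The wave satisfies a first-order ODE $Z=0$ and a second-order ODE $S=0$. The new ingredient, Lemma 2, is an explicit conserved density $G$ satisfying
$$\tfrac14(S^2+Z^2)\le G\le2(S^2+Z^2)$$
at every point where $(u,u_x)$ is near the phase-plane orbit of the wave. This bounds $S$ and $Z$ in $L^2$ for all time, before any phase has been chosen. The phase is constructed afterwards and plays no part in the continuity argument.

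Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem 1, answers two questions raised in [4]. Our argument uses the algebra of KdV, whereas the framework of [4] is designed to apply to other Hamiltonian systems as well.

Several ideas are borrowed. Higher conservation laws serve as Lyapunov functionals in [8, 5, 11, 4]. Gallay and Pelinovsky [6, 7] used sums of squares to prove positivity of such functionals for the defocusing NLS equation. Polar coordinates are the standard tool for plane waves [14]. Adding a closed form to make an integrand nonnegative is the classical device of Weierstrass and Hilbert in the calculus of variations.

### The one result we quote

Like [4], we take well-posedness from the literature. The following is a special case of Palacios [12, Theorems 1.2 and 1.4 of the arXiv version].

**(WP)** *Let $\Psi:\mathbb R\to\mathbb R$ be bounded together with all its derivatives, and suppose $\Psi'''+(\Psi-c)\Psi'\in H^\infty$. For $s\ge1$ and $v_0\in H^s$, equation (1) has a unique solution $u=\Psi(x-ct)+v$ with $v\in C([0,\infty),H^s)$ and $v(0)=v_0$. For each $t_1>0$, the map $v_0\mapsto v$ is continuous from $H^s$ to $C([0,t_1],H^s)$.*

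For Theorem 1 we take $\Psi=w$. The equation gives $v_t\in C([0,\infty),H^{s-3})$, so the existence and regularity statements follow. It remains to prove (2) and (3).

## 2. Polar coordinates in the phase plane

Integrating the profile equation twice shows that $(w')^2$ is a cubic polynomial in $w$ with leading terms $-\frac13w^3+cw^2$. The numbers $e_2=\min w$ and $e_3=\max w$ are roots of this cubic. They are simple roots, since otherwise $w'=w''=0$ at some point and $w$ would be constant. The cubic is nonnegative between them, so
$$(w')^2=-\tfrac13(w-e_1)(w-e_2)(w-e_3),\qquad e_1<e_2<e_3,\qquad e_1+e_2+e_3=3c.$$

Set
$$q(x,t)=\tfrac13\big(u(x+ct,t)-e_1\big),\qquad f=\tfrac13(w-e_1).$$
Write the range of $f$ as $[m-b,m+b]$. Then $0<b<m$ and $c-e_1=2m$. With
$$W(q)=\tfrac12\big((q-m)^2-b^2\big),\qquad N(q)=q(q-m)+W(q),$$
we have $N'(q)=3q-2m$. The KdV equation and the profile equations become
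$$q_t+\big(q_{xx}+N(q)\big)_x=0, \tag{4}$$
$$(f')^2=-2fW(f),\qquad f''+N(f)=0. \tag{5}$$

Put $p=q_x$ and $U=(q,p)$. Where $q>0$, define
$$T=\frac{p^2}{2q},\qquad Z=T+W(q),\qquad S=q_{xx}-T+q(q-m).$$
Then
$$S+Z=q_{xx}+N(q),\qquad Z_x=\frac pq\,S. \tag{6}$$
By (5), both $Z$ and $S$ vanish when $q=f$.

Now introduce polar coordinates by
$$X:=q-m=r\sin\theta,\qquad Y:=\frac p{\sqrt q}=r\cos\theta.$$
Then $Z=\frac12(r^2-b^2)$, so the orbit of $F:=(f,f')$ is the circle $r=b$. For $0<z_0\le\frac14\min(b^2,m^2-b^2)$, the set
$$A=\{(q,p):q>0,\ |Z|\le z_0\}$$
is a compact annulus on which $0<r<m$. The pair $(Z,\theta)$, with $\theta\in\mathbb R/2\pi\mathbb Z$, is a smooth coordinate system on $A$. We fix $z_0$ in Lemma 2. In Sections 2–4, constants in $\lesssim$ and $O(\cdot)$ depend only on the wave unless stated otherwise. In particular, they stay bounded as $z_0$ decreases.

We need two formulas. First,
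$$dp\wedge dq=\sqrt q\;dY\wedge dX=\sqrt q\;dZ\wedge d\theta. \tag{7}$$
Second, $X_x=\sqrt q\,Y$ and $Y_x=-\sqrt q\,X+S/\sqrt q$. Hence, wherever $U\in A$,
$$\theta_x=\frac{YX_x-XY_x}{r^2}=\sqrt q-\frac{X}{r^2\sqrt q}\,S=\sqrt q+O(|S|). \tag{8}$$

## 3. A pointwise coercive conserved density

Call a smooth function $\rho$ of $q$ and finitely many of its $x$-derivatives a *conserved density* if there is a function $J$ of the same kind, the *flux*, such that $\rho_t+J_x=0$ for all smooth solutions of (4) with $U\in A$. Constants and total $x$-derivatives are conserved densities.

So are the following four classical expressions [10]. To allow a direct check, we list their fluxes for $q_t+3qq_x+q_{xxx}=0$, writing $q_j=\partial_x^jq$. For (4), subtract $2m\rho$ from each flux.

| density | flux |
|---|---|
| $\rho_1=q$ | $q_2+\frac32q^2$ |
| $\rho_2=q^2$ | $2qq_2-q_1^2+2q^3$ |
| $\rho_3=q_1^2-q^3$ | $2q_1q_3-q_2^2+6qq_1^2-3q^2q_2-\frac94q^4$ |
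| $\rho_4=q_2^2-5qq_1^2+\frac54q^4$ | $2q_2q_4-q_3^2-10qq_1q_3+8qq_2^2+5q_1^2q_2+5q^3q_2-\frac{45}2q^2q_1^2+3q^5$ |

In the coordinates on $A$ we have $q(Z,\theta)=m+\sqrt{b^2+2Z}\,\sin\theta$. Define
$$g(Z,\theta)=\int_0^Z\frac{z\,dz}{\sqrt{q(z,\theta)}},\qquad G=S^2+Z^2-g\,\theta_x.$$
By (8), $G$ is a smooth function of $(U,q_{xx})\in A\times\mathbb R$.

**Lemma 2.** *$G$ is a conserved density. If $z_0$ is small enough, then on $A\times\mathbb R$,*
$$\tfrac14(S^2+Z^2)\le G\le2(S^2+Z^2). \tag{9}$$

*Proof.* **Step 1: $K:=S^2+\frac13T^2+W^2$ is a conserved density.** Write $\simeq$ for equality up to a total $x$-derivative. Expanding $S^2$ gives
$$K=q_{xx}^2+\big(\tfrac43T^2-2Tq_{xx}\big)+2q(q-m)q_{xx}-(q-m)q_x^2+q^2(q-m)^2+W^2.$$
Here
$$\tfrac43T^2-2Tq_{xx}=-\Big(\frac{q_x^3}{3q}\Big)_x,\qquad 2q(q-m)q_{xx}\simeq-(4q-2m)q_x^2,$$
and
$$q^2(q-m)^2+W^2=\tfrac54q^4-3mq^3+P(q)$$
for a quadratic polynomial $P$. Therefore $K\simeq\rho_4+3m\rho_3+P(q)$, which is conserved.

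**Step 2: $G-K$ is a conserved density.** We have
$$S^2+Z^2-K=\tfrac23T^2+2TW=a\,q_x,\qquad a(q,p):=\frac{p^3}{6q^2}+\frac{pW(q)}q.$$
Thus $G-K=a\,q_x-g\,\theta_x$. Since $\partial_pa=(T+W)/q=Z/q$, formula (7) gives
$$d(a\,dq)=\frac Zq\,dp\wedge dq=\frac Z{\sqrt q}\,dZ\wedge d\theta=d(g\,d\theta).$$
So the one-form $a\,dq-g\,d\theta$ is closed on $A$. Its pullback under $(x,t)\mapsto U(x,t)$ is then closed, which means
$$\partial_t(a\,q_x-g\,\theta_x)=\partial_x(a\,q_t-g\,\theta_t).$$
By (4), $a\,q_t-g\,\theta_t$ is a smooth, single-valued function of $q,q_x,\dots,q_{xxxx}$. This proves the claim, and with Step 1 it shows that $G$ is conserved.

**Step 3: coercivity.** We have $g=Z^2/(2\sqrt q)+O(|Z|^3)$. By (8), it follows that $g\,\theta_x=\frac12Z^2+O(|Z|^3+Z^2|S|)$. Hence
$$G=S^2+\tfrac12Z^2+O\big(z_0(S^2+Z^2)\big).$$
This gives (9) for small $z_0$. No bound on $S$ is needed. ∎

Fix such a $z_0$. From now on, $q$ is the solution given by (WP), and $E_0\le\delta$ with $\delta$ small depending only on the wave.

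**Proposition 3.** *For all $t\ge0$, the function $U(\cdot,t)$ takes values in $A$, and*
$$\|S(t)\|+\|Z(t)\|\lesssim E_0. \tag{10}$$

*Proof.* The quantities $Z$ and $S-q_{xx}$ are Lipschitz functions of $U\in A$, and $Z=S=0$ for $q=f$. So wherever $U\in A$,
$$|Z|+|S|\lesssim\sum_{j=0}^2|\partial_x^jq-f^{(j)}|. \tag{11}$$
By Sobolev embedding, $U(\cdot,0)$ takes values in $A$. Then (9) and (11) give $\int G\,dx\lesssim E_0^2$ at $t=0$.

Assume first that $v_0\in H^\infty$. Then $q$ is smooth and $q-f\in C([0,\infty),H^s)$ for every $s$. Suppose that $U\in A$ on $\mathbb R\times[0,t_1]$, and let $J$ be the flux of $G$. Since $f$ is a stationary solution, $J[f]$ is a constant. The difference $J[q]-J[f]$ is bounded on $\mathbb R\times[0,t_1]$ and tends to $0$ as $|x|\to\infty$. Integrate $G_t+J_x=0$ over $[-L,L]\times[0,t]$ and let $L\to\infty$. This shows that $\int G\,dx$ is constant on $[0,t_1]$, so (10) holds there by (9).

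By (6) and (10), on $[0,t_1]$ we have
$$\|Z\|_{L^\infty}\lesssim\|Z\|+\|Z_x\|\lesssim\|Z\|+\|S\|\lesssim E_0.$$
For small $\delta$, this confines $U$ to $\{|Z|\le z_0/2\}$, a compact subset of the interior of $A$. Since $t\mapsto U(\cdot,t)$ is continuous in $L^\infty$, the set of admissible $t_1$ is both open and closed in $[0,\infty)$. This proves the proposition for $v_0\in H^\infty$.

For $v_0\in H^2$, mollify $v_0$, which does not increase $E_0$. By (WP), the corresponding perturbations converge in $H^2$ at each time. Thus $U$ converges uniformly and $S,Z$ converge in $L^2$, so both conclusions pass to the limit. ∎

## 4. The phase

**Lemma 4.** *There is a continuous $\sigma:\mathbb R\times[0,\infty)\to\mathbb R$ such that, for $t\ge0$ and $0\le s\le1$,*
$$\|U(t)-F(\cdot+\sigma(\cdot,t))\|+\|\sigma_x(t)\|\lesssim E_0, \tag{12}$$
$$\|\sigma(0)\|+\|\sigma(t+s)-\sigma(t)\|\lesssim E_0. \tag{13}$$

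*Proof.* Let $\Theta(x)$ be a continuous real-valued polar angle of $F(x)$. By (8), $\Theta'=\sqrt f$, so $\Theta$ is a bi-Lipschitz diffeomorphism of $\mathbb R$.

By compactness, there is $r_0>0$ such that the polar angle has smooth, uniformly Lipschitz branches on every disc of radius $r_0$ centered at a point of $A$. For small $\delta$ we have $|U(x,0)-F(x)|<r_0$. Define $\theta(x,0)$ using the branch that equals $\Theta(x)$ at $F(x)$, and extend it to a continuous real-valued angle $\theta(x,t)$ of $U(x,t)$. Define $\sigma$ by
$$\Theta\big(x+\sigma(x,t)\big)=\theta(x,t). \tag{14}$$
Then $|\sigma(x,0)|\lesssim|U(x,0)-F(x)|$, so $\|\sigma(0)\|\lesssim E_0$.

The points $U$ and $F(x+\sigma)$ have coordinates $(Z,\theta)$ and $(0,\theta)$. Hence $|U-F(x+\sigma)|\lesssim|Z|$. Since $U(\cdot,t)\in H^1_{\rm loc}$, we may differentiate (14) in $x$. By (8),
$$\sqrt{f(x+\sigma)}\;\sigma_x=\sqrt q-\sqrt{f(x+\sigma)}+O(|S|)=O(|Z|+|S|).$$
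Now (12) follows from (10).

For the time increment, let $h=q(t+s)-q(t)\in H^2$. By (4) and (6),
$$h=-\partial_x\int_t^{t+s}(S+Z)\,d\tau,\qquad h_{xx}=\big[S+Z-N(q)\big]_t^{t+s}.$$
Pairing the first identity with $h$ gives $\|h\|^2\lesssim E_0\|h_x\|$. The second gives $\|h_{xx}\|\lesssim E_0+\|h\|$, because $q$ is uniformly bounded. Therefore
$$\|h\|_{H^2}^2\lesssim\|h\|^2+\|h_{xx}\|^2\lesssim E_0^2+E_0\|h\|_{H^2},$$
and so $\|h\|_{H^2}\lesssim E_0$.

In particular, for small $\delta$, the path $s\mapsto U(x,t+s)$, $0\le s\le1$, stays in the disc of radius $r_0$ about $U(x,t)$. Its angle therefore follows a single branch, and
$$|\sigma(x,t+s)-\sigma(x,t)|\lesssim|h(x)|+|h_x(x)|.$$
This proves (13). ∎

*Proof of Theorem 1.* We smooth $\sigma$ at unit scale. Put
$$D_{y,s}(x,t)=\sigma(x+y,t+s)-\sigma(x,t).$$
By Lemma 4, $\|D_{y,s}(t)\|\lesssim E_0$ for $y,s\in[0,1]$, and $\|\sigma(t)\|\lesssim(1+t)E_0$. Fix $\eta\in C_c^\infty((0,1)^2)$ with integral $1$, and set
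$$\psi(x,t)=\iint\eta(y,s)\,\sigma(x+y,t+s)\,dy\,ds.$$
This function is smooth on $\mathbb R\times[0,\infty)$. Derivatives of $\eta$ have integral zero, so for every space-time multi-index $\alpha\ne0$,
$$\psi-\sigma=\iint\eta\,D_{y,s}\,dy\,ds,\qquad\partial^\alpha\psi=(-1)^{|\alpha|}\iint(\partial^\alpha\eta)\,D_{y,s}\,dy\,ds.$$
Minkowski's inequality gives
$$\|\psi(t)-\sigma(t)\|\lesssim E_0,\qquad\|\partial^\alpha\psi(t)\|\le C_\alpha E_0,\qquad\|\psi(t)\|\lesssim(1+t)E_0. \tag{15}$$
In particular, $\|\psi_x\|_{L^\infty}\lesssim E_0$. By (12) we also have $\|U-F(\cdot+\psi)\|\lesssim E_0$.

Let $\zeta=q-f(x+\psi)$. Evaluating $f,f',f''$ at $x+\psi$ and using (5) and (6), we find
$$\zeta_x=(q_x-f')-f'\psi_x,$$
$$\zeta_{xx}=S+Z-\big(N(q)-N(f)\big)-f''\,(2\psi_x+\psi_x^2)-f'\psi_{xx}.$$
The function $\zeta$ and each term on the right are $O(E_0)$ in $L^2$, so $\|\zeta(t)\|_{H^2}\lesssim E_0$. Set $\varphi(x,t)=\psi(x-ct,t)$. Then
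$$u(x,t)-w\big(x-ct+\varphi(x,t)\big)=3\zeta(x-ct,t),$$
and (2) follows from this and (15).

For (3), fix $t$, let $I=(x_0-R,x_0+R)$ with $x_0=x_*-ct$, and put $\phi=\psi(x_0,t)$. On $I$ we have $|\psi-\phi|\le R^{1/2}\|\psi_x\|$. Consequently
$$\|q-f(\cdot+\phi)\|_{H^2(I)}\lesssim\|\zeta\|_{H^2}+\|\psi-\phi\|_{L^2(I)}+\|\psi_x\|_{H^1}\lesssim RE_0.$$
Returning to $u$ gives (3). ∎

Neither $\delta$ nor $\varphi$ depends on $k$ in this construction.

## 5. Two complements

### Nonlocalized initial phases

The following extension is anticipated, but left open, in [4, §5.3]. The initial phase $\varphi_0$ may be unbounded.

**Proposition 5.** *Let $u(0)=w(\cdot+\varphi_0)+v_0$, where $E_0:=\|\varphi_0'\|_{H^1}+\|v_0\|_{H^2}$ is sufficiently small. Then there are a global solution $u$ and a smooth $\varphi$ satisfying (2) and (3), with $\|\varphi(t)\|$ replaced by $\|\varphi(t)-\varphi_0(\cdot-ct)\|$.*

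*Proof.* Mollifying $\varphi_0$ at unit scale changes both $\varphi_0$ and $w(\cdot+\varphi_0)$ by $O(E_0)$ in $H^2$. Absorbing the change into $v_0$, we may assume $\varphi_0'\in H^\infty$.

Put $f_0=f(\cdot+\varphi_0)$. By the chain rule, $f_0^{(j)}-f^{(j)}(\cdot+\varphi_0)$ lies in $H^\infty$ for every $j$. It is $O(E_0)$ in $H^1$ for $j=1$, and in $L^2$ for $j=2$. In particular $f_0''+N(f_0)\in H^\infty$. So (WP) applies with $\Psi=w(\cdot+\varphi_0)$ and gives $q-f_0\in C([0,\infty),H^2)$.

In the proofs of Proposition 3 and Lemma 4, compare $\partial_x^jq(x,t)$ with $f^{(j)}(x+\varphi_0(x))$ instead of $f^{(j)}(x)$. This comparison is used in three places:

- At $t=0$, it gives $U\in A$ and, through (11), $\int G\,dx\lesssim E_0^2$.
- For smooth data, it shows that $J[q]$ tends to the constant $J[f]$ as $|x|\to\infty$.
- In the choice of $\theta(x,0)$, it now gives $\|\sigma(0)-\varphi_0\|\lesssim E_0$.

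The rest of the proof is unchanged, and yields $\|\psi(t)-\varphi_0\|\lesssim(1+t)E_0$. ∎

### The factor $1+t$ is optimal

In [4, §1.2] it is conjectured that the bound on the phase can be improved to $\|\varphi(t)\|\le ME_0(1+t)^{1/2}$. With $M$ independent of the data, this fails for every choice of $\varphi$.

**Proposition 6.** *Let $\lambda>0$ be the root mean square of $w'$ over a period. There are data $v_0^L\in C_c^\infty(\mathbb R)$, with $E_0^L:=\|v_0^L\|_{H^2}\to0$ as $L\to\infty$, whose solutions satisfy, for each fixed $t\ge0$,*
$$\frac{\|u^L(t)-w(\cdot-ct)\|}{E_0^L}\longrightarrow\sqrt{1+\lambda^2t^2}.$$
*Hence any phases with $\|u^L(t)-w(\cdot-ct+\varphi^L(\cdot,t))\|\le ME_0^L$ obey*
$$\liminf_{L\to\infty}\frac{\|\varphi^L(t)\|}{E_0^L}\ge\frac{\lambda t-M}{\|w'\|_{L^\infty}}.$$

*Proof.* In the moving frame, the perturbation solves
$$\mathcal Pv:=v_t+\big(v_{xx}+(w-c)v+\tfrac12v^2\big)_x=0.$$
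Since $w'''+(w-c)w'=0$, the Galilean mode $1-tw'$ solves the linear part of this equation. Take $\chi\in C_c^\infty(\mathbb R)$ with $\|\chi\|=1$, and set
$$V=L^{-1}\chi(x/L)\,\big(1-tw'(x)\big),\qquad v_0^L=V(\cdot,0).$$
On a fixed time interval, $\mathcal PV$ is $O(L^{-2})$ pointwise and is supported in an interval of length $O(L)$. Thus $\|\mathcal PV\|=O(L^{-3/2})$. The error $e=v-V$ vanishes at $t=0$ and satisfies
$$\frac d{dt}\|e\|^2=-\int(w+V)_x\,e^2\,dx-2\int e\,\mathcal PV\,dx.$$
Gronwall's inequality gives $\|e(t)\|=O(L^{-3/2})$.

On the other hand, $L(E_0^L)^2\to1$, and averaging over periods gives $L\|V(t)\|^2\to1+\lambda^2t^2$. This proves the first assertion. The second follows from $|w(y+\varphi)-w(y)|\le\|w'\|_{L^\infty}|\varphi|$. ∎

Proposition 6 concerns bounds that are uniform over the data. It does not exclude growth like $t^{1/2}$ for an individual, well-localized perturbation.
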